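\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\prob}[1]{\textsc{#1}}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathbb{F}}

\title{Deterministic Approximability of Nearest Codeword\\ and Related Constraint Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \prob{Nearest Codeword} problem, one is given $n$ linear equations in $k$ unknowns and must violate as few of them as possible. Berman and Karpinski gave a randomised polynomial-time algorithm with ratio $O(k/\log n)$. Alon, Panigrahy, and Yekhanin reached this ratio deterministically in time $n^{O(\log^* n)}$, leaving a complete derandomisation open. We present two main results. The first is a deterministic polynomial-time algorithm with ratio $O(k/\log n)$. More generally, every sufficiently large ratio $\alpha$ is achieved in time $e^{(1+\varepsilon)k/\alpha}$ times a polynomial. The algorithm also finds light codewords and light cocircuits of matroids, and for matroids given by a rank oracle its exponent is asymptotically optimal, even among randomised algorithms. The second result gives ratio $O(k/\log k)$ for minimum constraint satisfaction on $k$ variables whenever the constraints are invariant under a Mal'tsev operation or a set function. This includes \prob{Min Horn Deletion}.
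\end{abstract}

\noindent\textbf{Keywords.} approximability, derandomisation, linear codes, constraint satisfaction, polymorphisms

\noindent\textbf{AMS:} 68W25, 94B35, 68Q25, 08A70

\section{Introduction}

The subject of this article is the problem of decoding an arbitrary linear code. Let $\F$ be a finite field or the field of rational numbers. The weighted \prob{Nearest Codeword} problem over $\F$ is defined as follows:
\begin{description}
\item[Instance:] A set $E$ of $n$ equations $a_e\cdot x=b_e$, where $a_e\in\F^k$ and $b_e\in\F$, with positive integer weights $w(e)$.
\item[Solution:] A vector $x\in\F^k$.
\item[Measure:] The total weight of the equations that $x$ violates, which is to be minimised.
\end{description}
When all weights are $1$, the measure is the Hamming distance from the word $(b_e)_{e\in E}$ to the codeword $(a_e\cdot x)_{e\in E}$. The companion problem \prob{Minimum Distance} asks for a non-zero codeword whose support has least weight.

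More generally, let $\Gamma$ be a \emph{constraint language}, i.e.\ a finite set of relations over a finite domain $D$. An instance of \prob{Min Csp}$(\Gamma)$ consists of $k$ variables and $n$ weighted constraints, each applying a relation of $\Gamma$ to a non-empty list of variables. The goal is to assign values from $D$ so that the violated constraints have least total weight.

\begin{example}
Let $D=\{0,1\}$. If $\Gamma$ consists of the relations $x+y+z=0$ and $x+y+z=1$ modulo $2$, then \prob{Min Csp}$(\Gamma)$ is a special case of \prob{Nearest Codeword}. If $\Gamma$ consists of Horn clauses, then it is a special case of \prob{Min Horn Deletion}, in which Horn clauses of any length are allowed. Both problems are central to the classification of Boolean minimisation problems by Khanna et al.~\cite{KSTW}.
\end{example}

\prob{Nearest Codeword} is hard to approximate. Arora et al.~\cite{ABSS} ruled out the ratio $2^{\log^{1-\varepsilon}n}$ unless \textbf{NP} has quasi-polynomial algorithms, and Gao~\cite{Gao} gives an account of recent hardness results for polynomial ratios. On the algorithmic side, Berman and Karpinski~\cite{BK} obtained ratio $O(k/c)$ deterministically, for every constant $c$, and ratio $O(k/\log n)$ with randomisation. Alon, Panigrahy, and Yekhanin~\cite{APY} narrowed this gap with three deterministic algorithms:
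\begin{itemize}
\item ratio $O(n/\log n)$ in polynomial time;
\item ratio $O(k\log^{(s)}n/\log n)$ in time $n^{O(s)}$, where $\log^{(s)}$ is the $s$-fold iterated logarithm; and
\item ratio $O(k/\log n)$ in time $n^{O(\log^*n)}$.
\end{itemize}
To our knowledge these are still the best deterministic bounds, and it has remained open whether the randomised ratio can be attained in deterministic polynomial time. We show that it can. Throughout, $N$ denotes the size of the instance.

\medskip\noindent\underline{\textbf{Result 1.}}
For every integer $r\geq1$, \prob{Nearest Codeword} and \prob{Minimum Distance} can be approximated deterministically within $3k/r+11$ in time $4^r(rN)^{O(1)}$. The choice $r=\lceil\log n\rceil$ gives ratio $O(1+k/\log n)$ in polynomial time. For every $\varepsilon>0$, each sufficiently large ratio $\alpha$ can be reached in time $e^{(1+\varepsilon)k/\alpha}N^{O(1)}$.

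These bounds match the randomised ratio of~\cite{BK}; they do not improve on it. The algorithm uses nothing but tests for linear dependence, so it also approximates the cogirth of a matroid. We show that no algorithm restricted to a rank oracle can do substantially better on that problem, whether or not it is randomised.

\medskip\noindent\underline{\textbf{Result 2.}}
If $\Gamma$ is invariant under a Mal'tsev operation or under a set function, then \prob{Min Csp}$(\Gamma)$ has a deterministic polynomial-time algorithm with ratio $O(1+k/\log N)$. The same holds for \prob{Min Horn Deletion}. The ratio is sublinear in the number of variables, although the number of constraints may be far larger. It follows that every Boolean language with a tractable decision problem admits ratio $O(k/\log k)$.

\medskip
The randomised approach, which goes back to Prange~\cite{Prange}, solves a random subsystem. It succeeds if the subsystem avoids the errors and also implies most of the other equations. The first property cannot be observed by the algorithm, but the second can. We therefore place the equations in a grid and read off many subsystems from it. One of these avoids the errors \emph{however} the grid is filled, which leaves us free to fill it so as to secure the second property. Guessing error-free blocks of coordinates is an idea from~\cite{APY}; see also~\cite{Volk}. The grid is filled by the method of conditional expectations with a pessimistic estimator~\cite{Raghavan}. Polymorphisms bound the progress that an error-free subsystem can make, and they turn a subsystem into an assignment.

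The rest of the article is organised as follows. Notation is fixed in \S\ref{sec:prelim}, and the main algorithm is given in \S\ref{sec:alg}. We prove \textbf{Result 1} in \S\ref{sec:codes} and \textbf{Result 2} in \S\ref{sec:csp}, and we end with some questions in \S\ref{sec:concl}.

\section{Approximability and Closure Systems}\label{sec:prelim}

An algorithm for a minimisation problem has \emph{ratio} $\alpha$ if the measure of its output is at most $\alpha\cdot\opt$, where $\opt$ is the optimum. In particular, it must return measure $0$ when $\opt=0$. We write $[m]=\{1,\dots,m\}$ and $w(X)=\sum_{e\in X}w(e)$. Logarithms written $\log$ have base $2$. All algorithms are deterministic unless otherwise stated.

\begin{definition}
A \emph{closure operator} on a finite set $E$ is a map $\cl$ on the subsets of $E$ such that $X\subseteq\cl(X)=\cl(\cl(X))$, and $\cl(X)\subseteq\cl(Y)$ whenever $X\subseteq Y$. A set $G$ is \emph{closed} if $\cl(G)=G$. A sequence $e_1,\dots,e_h$ is \emph{irredundant} if $e_j\notin\cl(\{e_1,\dots,e_{j-1}\})$ for every $j$. The \emph{height} of $G$ is the greatest length of an irredundant sequence of elements of $G$.
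\end{definition}

In a matroid, for instance, the closed sets are the flats and height is rank. Our algorithms access $\cl$ only by asking whether $e\in\cl(X)$, and in \S\ref{sec:alg} each such query counts as one step.

\begin{definition}
Let $U,s,L$ be positive integers. A \emph{$(U,s,L)$-avoider} is a family $\J$ of $s$-element subsets of $[U]$ such that every subset of $[U]$ with at most $L$ elements is disjoint from some member of $\J$.
\end{definition}

The family of all $r$-element subsets of $[2r]$ is a $(2r,r,r)$-avoider. This simple family suffices for all our polynomial-time results. To obtain the best exponent we use the set-inclusion families of Fomin, Gaspers, Lokshtanov, and Saurabh.

\begin{theorem}[\cite{FGLS}]\label{thm:fgls}
Let $p\leq q\leq U$ and $\kappa=\binom Up/\binom qp$. In time $\kappa2^{o(U)}$ one can construct a family of at most $\kappa2^{o(U)}$ subsets of $[U]$, each with $q$ elements, such that every $p$-element subset of $[U]$ is contained in one of them.
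\end{theorem}

The complements of these sets form a $(U,U-q,p)$-avoider.

\section{The Grid Algorithm}\label{sec:alg}

Fix a rational constant $\theta$ with $0<\theta<1$. Suppose that we are given a closure operator on an $n$-element set $E$, an integer $k\geq1$, and a $(U,s,L)$-avoider $\J$. Define
\begin{equation}\label{eq:gamma}
\gamma=\frac{U}{(1-\theta)sL}\Bigl(k\ln\frac1\theta+\ln\bigl((L+1)|\J|\bigr)\Bigr).
\end{equation}
Our aim is to list closed sets in such a way that every closed set of height at most $k$ contains a listed set whose complement is not much heavier than its own.

\subsection{Unweighted lists}

We begin with a list of $M$ elements of $E$, in which repetitions are allowed. Its entries are called \emph{items}.

\begin{lemma}\label{lem:grid}
Given the list and an integer $T\geq1$, one can compute, in time $|\J|\,(nMTU)^{O(1)}$, a family of at most $T|\J|$ closed sets with the following property. If $G$ is a closed set of height at most $k$ and at most $TL$ items lie outside $G$, then the family has a member $F\subseteq G$ such that at most $\gamma TL$ items lie outside $F$.
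\end{lemma}

\begin{proof}
Consider a grid with $T$ rows and $U$ columns. A \emph{track} is a pair $t=(i,J)\in[T]\times\J$, and its \emph{cells} are the pairs $(i,j)$ with $j\in J$. Every track thus contains the fraction $q=s/(TU)$ of all cells. Put
\[
\lambda=\frac1{1-(1-\theta)q}.
\]
Each track $t$ maintains a set $X_t\subseteq E$, initially empty, and a counter $c_t$, initially $0$. Its \emph{potential} is $\Phi_t=\theta^{|X_t|}\lambda^{c_t}$.

The items are processed in order. An item $e$ is \emph{new} for $t$ if $e\notin\cl(X_t)$ when its turn comes. We place $e$ in one cell of the grid, and update each track $t$ for which $e$ is new as follows:
\begin{enumerate}
\item increase $c_t$ by one;
\item if the chosen cell belongs to $t$, then add $e$ to $X_t$.
\end{enumerate}
Other tracks are left alone. The cell is chosen so as to minimise $\sum_t\Phi_t$ after the update. When all items have been placed, we output the sets $\cl(X_t)$.

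If the cell were chosen uniformly at random, then the potential of a track for which $e$ is new would be multiplied, in expectation, by $\lambda(1-q+q\theta)=1$. The best cell therefore does not increase the total potential, and at the end
\begin{equation}\label{eq:pot}
\sum_t\Phi_t\leq T|\J|.
\end{equation}

Now let $G$ be as in the statement, and call an item \emph{bad} if it lies outside $G$. Call a row \emph{light} if it has received at most $L$ bad items. At most $TL/(L+1)$ rows are not light, so at least $T/(L+1)$ rows are light. By~\eqref{eq:pot}, some light row $i$ satisfies
\[
\sum_{J\in\J}\Phi_{(i,J)}\leq(L+1)|\J|.
\]
The bad items of this row occupy at most $L$ columns. Choose $J\in\J$ disjoint from these columns, and let $t=(i,J)$ and $F=\cl(X_t)$.

No bad item was placed in a cell of $t$. Hence $X_t\subseteq G$, and $F\subseteq G$ because $G$ is closed. In the order of their insertion, the elements of $X_t$ form an irredundant sequence, so $|X_t|\leq k$. It follows that
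\[
\lambda^{c_t}\leq\theta^{-k}(L+1)|\J|.
\]
Since $\ln\lambda\geq(1-\theta)q=(1-\theta)s/(TU)$, taking logarithms gives $c_t\leq\gamma TL$. Finally, the set $\cl(X_t)$ only grows during the run. Every item outside $F$ was therefore new for $t$ and was counted in $c_t$.

As for the running time, each item needs one query per track and $TU$ evaluations of the total potential. The exponents in $\Phi_t$ are at most $M$. Hence all potentials have a common denominator of polynomial length, and they can be added and compared exactly.
\end{proof}

\subsection{Weights}

Let $w$ assign positive integer weights to $E$. In the rest of this section, $N$ is the sum of $n$, $k$, and the binary length of the weights.

\begin{theorem}\label{thm:main}
In time $|\J|\,(NU)^{O(1)}$ one can compute a family of closed sets such that every closed set $G$ of height at most $k$ contains a member $F$ with
\[
w(E\setminus F)\leq(\gamma+2)\,w(E\setminus G).
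\]
\end{theorem}

\begin{proof}
Compute an integer $K$ with $\gamma+1\leq K\leq\gamma+3$. Since $|\J|\leq2^U$, the number $K$ is polynomially bounded in $k$ and $U$. We try each value $d=a2^j$, where $a$ and $j$ are integers with $1\leq a\leq2K$ and $0\leq j\leq\log w(E)$. For each of them, put $u=d/(nL)$, form a list with
\[
\mu(e)=\min\{\lfloor w(e)/u\rfloor,\ KnL\}
\]
copies of every $e\in E$, and apply Lemma~\ref{lem:grid} with $T=n$. We output all sets obtained in this way, together with $E$ itself. Each list has at most $Kn^2L$ items, so the time bound holds.

Let $W=w(E\setminus G)$. If $W=0$, then $F=E$ will do. Otherwise, one of the values tried satisfies $W\leq d\leq(1+1/K)W$. Indeed, if $W\leq2K$ we may take $d=W$. If not, choose $j$ with $K2^j\leq W<2K2^j$ and take $a=\lceil W/2^j\rceil$.

For this $d$, at most $W/u\leq nL$ items lie outside $G$. The lemma gives a closed set $F\subseteq G$ with at most $\gamma nL$ items outside it. As $\gamma<K$, every $e\notin F$ has $\mu(e)<KnL$, and hence $w(e)<u(\mu(e)+1)$. Consequently,
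\[
w(E\setminus F)\leq u(\gamma nL+n)\leq(\gamma+1)d\leq(\gamma+1)(1+1/K)W\leq(\gamma+2)W.\qedhere
\]
\end{proof}

\subsection{Choice of parameters}

\begin{corollary}\label{cor:param}
The family in Theorem~\ref{thm:main} can be computed
\begin{enumerate}
\item with the factor $3k/r+11$ in place of $\gamma+2$, in time $4^r(rN)^{O(1)}$, for every integer $r\geq1$; and
\item with the factor $\alpha$ in place of $\gamma+2$, in time $e^{(1+\varepsilon)k/\alpha}N^{O(1)}$, for every fixed $\varepsilon>0$ and every $\alpha\geq\alpha_0(\varepsilon)$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. Take $\theta=1/2$, $U=2r$, and $s=L=r$, and let $\J$ consist of all $r$-element subsets of $[2r]$. Then $|\J|\leq4^r$ and $(L+1)|\J|\leq8^r$. By~\eqref{eq:gamma},
\[
\gamma+2\leq\frac4r(k\ln2+r\ln8)+2\leq\frac{3k}r+11.
\]

2. Fix an integer $m\geq3$ such that $(m+1)^2/((m-1)(m-2))\leq1+\varepsilon$. Take
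\[
\theta=1-\frac1m,\qquad r=\Bigl\lceil\frac{m+1}{m-1}\cdot\frac k\alpha\Bigr\rceil,\qquad s=L=mr,\qquad U=mL,
\]
so that $sL/U=r$. Apply Theorem~\ref{thm:fgls} with $p=L$ and $q=(m-1)L$. Here
\[
\kappa=\prod_{j=0}^{L-1}\frac{mL-j}{(m-1)L-j}\leq\Bigl(1+\frac1{m-2}\Bigr)^L\leq e^{mr/(m-2)}.
\]
Since $U=m^2r$ and $m$ is fixed, we obtain a $(U,s,L)$-avoider whose size and construction time are $O(e^{(m+1)r/(m-2)})$. By the choice of $m$ and $r$, this is $O(e^{(1+\varepsilon)k/\alpha})$.

Furthermore, $m\ln(1/\theta)\leq m/(m-1)$. So there is a constant $C$, depending only on $m$, such that
\[
\gamma+2\leq\frac m{m-1}\cdot\frac kr+C\leq\frac m{m+1}\,\alpha+C.
\]
This is at most $\alpha$ once $\alpha\geq(m+1)C$.
\end{proof}

\section{Codes and Matroids}\label{sec:codes}

We first apply the grid algorithm to linear dependence, and then show that its exponent cannot be lowered in the oracle model. Recall that a \emph{cocircuit} of a matroid is the complement of a hyperplane. The \prob{Cogirth} problem asks for a cocircuit of least weight.

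\subsection{Approximation algorithms}

\begin{theorem}\label{thm:ncp}
Consider the weighted versions of the following problems:
\begin{itemize}
\item \prob{Nearest Codeword} with $k$ unknowns;
\item \prob{Minimum Distance} for codes of dimension $k$; and
\item \prob{Cogirth} for matroids of rank $k$ given by a rank oracle.
\end{itemize}
Each can be approximated within $3k/r+11$ in time $4^r(rN)^{O(1)}$, for every integer $r\geq1$. For every fixed $\varepsilon>0$ and every $\alpha\geq\alpha_0(\varepsilon)$, each can be approximated within $\alpha$ in time $e^{(1+\varepsilon)k/\alpha}N^{O(1)}$.
\end{theorem}

\begin{proof}
For \prob{Nearest Codeword}, let $\cl(X)$ consist of the equations $e$ for which $(a_e,b_e)$ lies in the linear span of $\{(a_f,b_f):f\in X\}$. Gaussian elimination answers closure queries in polynomial time. Compute the family of Corollary~\ref{cor:param}, find one solution of each member that is a consistent system, and return the best vector found.

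Let $x^*$ be optimal, and let $G$ be the set of equations that it satisfies. These are exactly the equations whose vectors $(a_e,b_e)$ lie in the $k$-dimensional space orthogonal to $(x^*,-1)$. Thus $G$ is closed and has height at most $k$, and $w(E\setminus G)=\opt$. The member $F\subseteq G$ provided by the corollary is consistent, and each of its solutions has measure at most $w(E\setminus F)$. This proves the claimed ratios.

For \prob{Cogirth}, use the closure operator of the matroid. Extend each member of rank less than $k$ to a hyperplane, and return the lightest complement. The analysis is the same, with $G$ the complement of an optimal cocircuit.

For \prob{Minimum Distance}, consider the matroid of the vectors $a_e$, which span $\F^k$. Its cocircuits are the inclusion-minimal supports of non-zero codewords. A codeword with a given cocircuit as its support is found by Gaussian elimination.
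\end{proof}

\begin{corollary}
\prob{Nearest Codeword} and \prob{Minimum Distance} have deterministic polynomial-time algorithms with ratio $O(1+k/\log n)$.
\end{corollary}

\begin{proof}
Take $r=\lceil\log n\rceil$ in Theorem~\ref{thm:ncp}.
\end{proof}

Over a fixed finite field, exhaustive search is exact and polynomial when $k\leq\log n$. In the remaining range the ratio above is $O(k/\log n)$, as required.

\subsection{An oracle lower bound}

The next proof hides a large hyperplane in a uniform matroid. This is a standard device for oracle lower bounds, cf.\ Jensen and Korte~\cite{JK}.

\begin{proposition}\label{prop:lower}
Let $k\geq2$ and $\alpha\geq1$ be integers, and let $n=(\alpha+1)k$. Suppose that a randomised algorithm makes at most $Q$ rank queries and approximates unweighted \prob{Cogirth} within $\alpha$, with probability at least $1/2$, on every matroid of rank $k$ with $n$ elements. Then $Q\geq\frac12e^{k/(\alpha+1)}-1$.
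\end{proposition}

\begin{proof}
For a $k$-element set $B\subseteq[n]$, let $M_B$ be the matroid with rank function
\[
X\mapsto\min\bigl\{k,\ |X\cap B|+\min\{|X\setminus B|,k-1\}\bigr\}.
\]
It is the truncation to rank $k$ of the direct sum of a free matroid and a uniform matroid. Its hyperplanes are $[n]\setminus B$ and the $(k-1)$-element sets that meet $B$. Every cocircuit other than $B$ thus has $\alpha k+1$ elements, so the algorithm succeeds only if it returns $B$.

Fix the random bits, and run the algorithm on the uniform matroid of rank $k$. The run on $M_B$ is identical unless one of these queries has at least $k$ elements and is disjoint from $B$. For uniformly random $B$, a given query has this property with probability at most
\[
(1-k/n)^k\leq e^{-k/(\alpha+1)}.
\]
The output of the run on the uniform matroid equals $B$ with probability at most $1/\binom nk\leq(\alpha+1)^{-k}\leq e^{-k/(\alpha+1)}$. Averaging over the random bits gives $1/2\leq(Q+1)e^{-k/(\alpha+1)}$.
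\end{proof}

Polynomially many queries therefore cannot give a ratio $o(k/\log n)$. For large $\alpha$, the coefficient $1+\varepsilon$ in Theorem~\ref{thm:ncp} cannot be replaced by a constant below $1$. The proposition concerns oracle algorithms only, and says nothing about algorithms that exploit a matrix representation.

\section{Constraint Languages}\label{sec:csp}

We now turn to \prob{Min Csp}$(\Gamma)$. An operation on $D$ is a \emph{polymorphism} of $\Gamma$ if applying it coordinatewise to tuples of any relation in $\Gamma$ produces a tuple of the same relation. The solution set of every set of constraints is then invariant under the operation as well. We treat two kinds of invariance in turn.

\subsection{Mal'tsev operations}

A \emph{Mal'tsev operation} is a ternary operation $m$ with $m(x,y,y)=m(y,y,x)=x$. The operation $xy^{-1}z$ of a group is an example, and the non-empty relations invariant under it are the cosets of subgroups of powers of the group. We need the following result.

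\begin{theorem}[\cite{BD}]\label{thm:bd}
If $\Gamma$ has a Mal'tsev polymorphism, then it can be decided in polynomial time whether a set of constraints over $\Gamma$ has a solution.
\end{theorem}

A Mal'tsev operation preserves every one-element unary relation. Hence the theorem still applies when some variables are given fixed values, and a solution can be found by fixing the variables one at a time.

The role of dimension is played by the \emph{signature} of a set $S\subseteq D^k$. This is the set of triples $(i,a,b)$ for which there are $u,v\in S$ that agree in the first $i-1$ coordinates and have $u_i=a$ and $v_i=b$. The next lemma is due to Bulatov and Dalmau~\cite{BD}, and it has been used to bound chains of solution sets by Lagerkvist and Wahlstr\"om~\cite{LW}. We include the short proof.

\begin{lemma}\label{lem:sig}
Let $\emptyset\neq S'\subseteq S\subseteq D^k$, where $S'$ is invariant under a Mal'tsev operation $m$. If $S'$ and $S$ have the same signature, then $S'=S$.
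\end{lemma}

\begin{proof}
Let $y\in S$, and suppose that $z\in S'$ agrees with $y$ in the first $i-1$ coordinates. The triple $(i,z_i,y_i)$ is in the signature of $S$, so it is witnessed by some $u,v\in S'$. The tuple $m(z,u,v)\in S'$ then agrees with $y$ in the first $i$ coordinates. By induction, $y\in S'$.
\end{proof}

\begin{theorem}\label{thm:maltsev}
If $\Gamma$ has a Mal'tsev polymorphism, then \prob{Min Csp}$(\Gamma)$ can be approximated within $3k|D|^2/r+11$ in time $4^r(rN)^{O(1)}$, for every integer $r\geq1$.
\end{theorem}

\begin{proof}
Let $E$ be the set of constraints, and let $\cl(X)$ consist of those that hold in every solution of $X$. To test whether $e\in\cl(X)$, try each of the constantly many assignments to the variables of $e$ that violate $e$. Theorem~\ref{thm:bd} tells us whether it extends to a solution of $X$.

The set $G$ of constraints satisfied by an optimal assignment is closed. Along an irredundant sequence in $G$, the solution sets of the prefixes are non-empty and decrease strictly. By Lemma~\ref{lem:sig}, their signatures decrease strictly too. Hence $G$ has height at most $k|D|^2$.

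Apply Corollary~\ref{cor:param}(1) with this bound on the height, solve each satisfiable member of the family, and return the best assignment. The member $F\subseteq G$ is satisfiable, and each of its solutions has measure at most $w(E\setminus F)$.
\end{proof}

\subsection{Set functions}

A \emph{set function} is a map $f$ from the non-empty subsets of $D$ to $D$. A relation $R$ of arity $p$ is \emph{invariant} under $f$ if
\[
(f(S_1),\dots,f(S_p))\in R
\]
for every non-empty $S\subseteq R$, where $S_i$ is the projection of $S$ to coordinate $i$. The languages invariant under a set function are those of width~$1$~\cite{FV,DP}. They include all languages with a semilattice polymorphism. Horn clauses, for example, are invariant under $f=\min$.

Irredundant sequences can now be much longer than $k$, so Theorem~\ref{thm:main} is not enough. We measure progress instead by lists of possible values. A \emph{state} $\Lambda$ assigns a list $\Lambda_x\subseteq D$ to every variable $x$. Let $x$ be a variable of a constraint $e$, and let $a\in\Lambda_x$. We say that $e$ \emph{attacks} the pair $(x,a)$ if no assignment from the lists to the variables of $e$ both satisfies $e$ and gives $x$ the value $a$. A constraint is \emph{active} if it attacks some pair.

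\begin{lemma}\label{lem:lists}
Let all constraints be invariant under the set function $f$.
\begin{enumerate}
\item If all lists are non-empty, then the assignment $x\mapsto f(\Lambda_x)$ satisfies every inactive constraint.
\item Let $\sigma$ be an assignment with $\sigma(x)\in\Lambda_x$ for all $x$. If a constraint satisfied by $\sigma$ attacks $(x,a)$, then $\sigma(x)\neq a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an inactive constraint, let $S$ be the set of tuples arising from satisfying assignments within the lists. The projection of $S$ to a coordinate occupied by $x$ is $\Lambda_x$, so the first claim follows from invariance. The second claim is immediate from the definition of an attack.
\end{proof}

A constraint that is inactive now may become active when the lists shrink. For this reason the next algorithm fills one column of the grid at a time, and uses all the items in every column.

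\begin{theorem}\label{thm:width1}
If $\Gamma$ is invariant under a set function, then \prob{Min Csp}$(\Gamma)$ can be approximated within $28k|D|/r+88$ in time $4^r(rN)^{O(1)}$, for every integer $r\geq1$. The same holds for \prob{Min Horn Deletion}, with $|D|=2$.
\end{theorem}

\begin{proof}
In both cases attacks can be recognised in polynomial time. Start from full lists and delete attacked pairs for as long as possible. If $\opt=0$, then Lemma~\ref{lem:lists} shows that this yields an assignment of measure $0$.

Assume from now on that $\opt\geq1$, and let $\sigma$ be an optimal assignment. By trying all powers of two up to $2w(E)$, we may assume that we know a number $d$ with $\opt\leq d\leq2\,\opt$. Put $u=d/n$, and make
\[
\mu(e)=\min\{\lfloor w(e)/u\rfloor,\ n+1\}
\]
copies of each constraint $e$. The copies are again called items. An item is \emph{bad} if $\sigma$ violates it, so there are at most $n$ bad items. A state is \emph{correct} if $\sigma(x)\in\Lambda_x$ for all $x$.

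\medskip\noindent\emph{The algorithm.}
There are $T=4n$ rows and $2r$ rounds. After $j$ rounds, the tracks are the pairs $(i,b)\in[T]\times\{0,1\}^j$. Each track $t$ has a state and a potential $\Phi_t$. Initially, every row has one track, with full lists and potential $1$. A round consists of four steps.
\begin{enumerate}
\item In each track, repeatedly delete any pair that is attacked by more than $n$ items. If all lists are non-empty when no such pair remains, record $x\mapsto f(\Lambda_x)$ as a candidate solution.

\item In each track $t$, let every active item choose one pair that it attacks as its \emph{target}. Group the active items by target; each group has at most $n$ items. Merge the groups one by one into \emph{bundles}, closing a bundle as soon as it has at least $n$ items, and ignore the remainder. Let $g_t$ be the number of bundles. Distinct bundles of $t$ share neither items nor targets, and there are fewer than $(2g_t+1)n$ active items.

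\item Assign every item to one row, as described below. A bundle of the track $t=(i,b)$ is \emph{hit} if one of its items is assigned to row $i$. Let $z_t$ be the number of bundles of $t$ that are hit.

\item Replace $t=(i,b)$ by two tracks. The track $(i,b0)$ inherits the state and the potential of $t$. The track $(i,b1)$ inherits the state, chooses from each hit bundle one item assigned to row $i$, and deletes its target. Its potential is $\Phi_t\,(10/9)^{g_t}2^{-z_t}$.
\end{enumerate}
The output is the best candidate recorded.

Suppose that the rows in step 3 were chosen independently and uniformly. A bundle would be missed with probability at most $(1-1/T)^n\leq e^{-1/4}<4/5$. The bundles of one track are disjoint, so
\[
\mathrm{E}\bigl[2^{-z_t}\bigr]\leq\Bigl(\frac45+\frac15\cdot\frac12\Bigr)^{g_t}=\Bigl(\frac9{10}\Bigr)^{g_t}.
\]
The expected total potential after the round is therefore at most twice the total before it.

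We assign the items one at a time, always minimising the conditional expectation of the new total. This can be computed exactly, since the conditional expectation of $2^{-z_t}$ is a product over the bundles of $t$. A bundle that is already hit contributes $1/2$. Any other bundle, with $\ell$ items still unassigned, contributes $\frac12(1+(1-1/T)^\ell)$. All these numbers have a common denominator of length polynomial in $r$ and $N$. There are never more than $T4^r$ tracks, so the running time is as claimed, and at the end
\begin{equation}\label{eq:pot2}
\sum_t\Phi_t\leq T4^r.
\end{equation}

\medskip\noindent\emph{The ratio.}
Call a round \emph{dirty} for row $i$ if it assigns a bad item to $i$, and \emph{clean} otherwise. Each round is dirty for at most $n=T/4$ rows. Hence at least $T/2$ rows have at most $r$ dirty rounds. By~\eqref{eq:pot2}, one such row $i$ has total potential at most $2\cdot4^r$.

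Let $b\in\{0,1\}^{2r}$ have its ones exactly in the rounds that are clean for $i$, and follow the track $(i,b)$ through the run. Its state is always correct. Indeed, a pair deleted in step 1 is attacked by an item that is not bad, and so is a pair deleted in step 4 of a clean round. In both cases Lemma~\ref{lem:lists}(2) applies.

In each clean round, step 4 deletes $z_t$ distinct pairs, and only $k|D|$ pairs exist. Let $g^*$ be the sum of the numbers $g_t$ over the clean rounds. Then
\[
(10/9)^{g^*}2^{-k|D|}\leq\Phi_{(i,b)}\leq2^{2r+1}.
\]
Since $\ln2/\ln(10/9)<7$, we get $g^*\leq7(k|D|+2r+1)$. There are at least $r$ clean rounds, so one of them has
\[
g_t\leq7k|D|/r+21.
\]

The state in that round is correct, so its lists are non-empty and a candidate is recorded. By Lemma~\ref{lem:lists}(1), this candidate violates only active constraints. After step 1, an active constraint $e$ has $\mu(e)\leq n$, and hence $w(e)<u(\mu(e)+1)$. The measure of the candidate is therefore at most
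\[
u\bigl((2g_t+1)n+n\bigr)=(2g_t+2)d\leq\bigl(28k|D|/r+88\bigr)\,\opt.\qedhere
\]
\end{proof}

Taking $r=\lceil\log N\rceil$ in Theorems~\ref{thm:maltsev} and~\ref{thm:width1} gives ratio $O(1+k/\log N)$ in polynomial time. Since $N\geq k$, this is $O(k/\log k)$.

\subsection{The Boolean domain}

The two theorems cover all Boolean languages for which a finite ratio is possible but no polylogarithmic ratio is known.

\begin{corollary}
Let $\Gamma$ be a constraint language over $\{0,1\}$. Either \prob{Min Csp}$(\Gamma)$ has a deterministic polynomial-time algorithm with ratio $O(k/\log k)$, or it is \textbf{NP}-hard to decide whether $\opt=0$.
\end{corollary}

\begin{proof}
By Schaefer's theorem~\cite{Schaefer}, the second alternative holds unless we are in one of the following cases.
\begin{itemize}
\item Some constant assignment satisfies every non-empty relation of $\Gamma$. This assignment is then optimal.
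\item $\Gamma$ is Horn or dual Horn. It is then invariant under $\min$ or $\max$, and Theorem~\ref{thm:width1} applies.
\item $\Gamma$ is affine. It then has the Mal'tsev polymorphism $x+y+z$, and Theorem~\ref{thm:maltsev} applies.
\item $\Gamma$ is bijunctive. Replacing each constraint by its boundedly many $2$-clauses changes the measure by at most a constant factor. The weighted \prob{Min 2CNF Deletion} problem has a deterministic algorithm whose ratio is polylogarithmic in $k$; see~\cite{KPRT,KSTW}.\qedhere
\end{itemize}
\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that randomness is not needed to reach the Berman--Karpinski ratio for \prob{Nearest Codeword}. The main open question is now whether ratio $o(k/\log n)$ is possible in polynomial time, with or without randomness. Proposition~\ref{prop:lower} indicates that such an algorithm would have to use more of the code than its matroid.

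On the algebraic side, our two algorithms rest on different measures of progress, namely signatures and lists. It would be interesting to find a common generalisation. Does \prob{Min Csp}$(\Gamma)$ have a deterministic polynomial-time algorithm with ratio $O(k/\log k)$ for every finite-domain language whose decision problem is in \textbf{P}? Languages of bounded width are a natural first case.

\end{document}
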